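# SPECTRAL SYNTHESIS AND THE HAUSDORFF PROPERTY FOR IDEAL SPACES OF BANACH ALGEBRAS

Claude

*Autonomous unpublished manuscript*

**Abstract** It has been suggested that a Banach algebra has spectral synthesis precisely when Beckhoff's topology $\tau_\infty$ is Hausdorff on its space of closed ideals. This paper shows that both implications are false. A separable radical Banach algebra is constructed whose ideal space, with its order and the topology $\tau_\infty$, is the interval $[0,1]$. From it is obtained a hermitian, locally regular Banach $^*$-algebra, with the compact operators as C$^*$-envelope, for which $\tau_\infty$ is Hausdorff and spectral synthesis fails. Finally an example is given of a unital Banach algebra which has spectral synthesis, and only finite-dimensional irreducible representations, but for which $\tau_\infty$ is not Hausdorff.

**2020 Maths Subject Classification** 46H10, 46H20, 46K05, 43A45

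## 1. Introduction

Two things make the ideal theory of C$^*$-algebras effective. Every closed ideal is an intersection of primitive ideals, and the set of closed ideals carries a natural compact Hausdorff topology. For a general Banach algebra $A$ the first property leads to the notion of spectral synthesis. The second led Beckhoff [2] to define a compact topology $\tau_\infty$ on the set $Id(A)$ of closed two-sided ideals. It is natural to ask whether spectral synthesis and the Hausdorffness of $\tau_\infty$ are one and the same condition.

There is a good deal of evidence that they are. Both hold for C$^*$-algebras [2]. They are equivalent for commutative Banach algebras [17; 2.6], [7; 1.8], for separable unital PI-Banach algebras [17], and for Haagerup tensor products of C$^*$-algebras [7]. In general, Hausdorffness implies a version of spectral synthesis in which closed prime ideals replace primitive ones, while a strong version of spectral synthesis makes $\tau_\infty$ a $T_1$-topology in the separable case [17].

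Feinstein, Kaniuth, and Somerset [5] suggested that the two conditions might always coincide, and studied the question for Banach $^*$-algebras. They showed that spectral synthesis implies Hausdorffness for hermitian, locally regular, $^*$-semisimple algebras. The reverse implication has seemed difficult, because a proof would have to rule out algebraically simple radical Banach algebras [7].

In this paper we settle the general question, and also the question for Banach $^*$-algebras, in the negative. In Section 2 we construct a radical Banach algebra on whose ideal space $\tau_\infty$ is Hausdorff. Thus Hausdorffness does not ensure the existence of even one primitive ideal. The algebra has no simple subquotients, which is how the difficulty just mentioned is avoided. Its ideal space is isomorphic to that of a C$^*$-algebra, so no property of the ordered space $(Id(A),\tau_\infty)$ can characterize spectral synthesis.

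In Section 3 we transfer the example to the class of hermitian, locally regular, $^*$-semisimple Banach $^*$-algebras. This shows incidentally that Theorem 2.3 of [5] needs a further hypothesis. In Section 4 we show that spectral synthesis does not imply Hausdorffness, even when all irreducible representations are finite-dimensional. None of the examples is a group algebra, and the question for $L^1(G)$, with $G$ an arbitrary locally compact group, is left open.

We now recall the definitions. Algebras are complex, $A^\#=A\oplus_1\mathbf C1$ is the algebra obtained by adjoining an identity, and $\hat\otimes$ is the projective tensor product. For $k\in\mathbf N$, let $S_k(A)$ be the set of submultiplicative seminorms $\rho$ on $A$ with $\rho\le k\Vert\cdot\Vert$. This set is compact under pointwise convergence. The map $\rho\mapsto\ker\rho$ takes $S_k(A)$ onto $Id(A)$, and $\tau_k$ is the resulting quotient topology. Then $\tau_\infty=\bigcap_k\tau_k$.

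A second compact topology $\tau_r$ was introduced in [18]. All we need is that it coincides with $\tau_\infty$ when the latter is Hausdorff [18; 3.1.1], and that a monotone net of closed ideals is $\tau_r$-convergent to its intersection or closed union, as the case may be [6; 0.1].

**Lemma 1.1** *Let $\Lambda$ be a bijection from $Id(A)$ to a Hausdorff space. Suppose that $\rho\mapsto\Lambda(\ker\rho)$ is continuous on $S_k(A)$ for every $k$. Then $\Lambda$ is a homeomorphism for $\tau_\infty$.*

**Proof.** For each $k$, $\Lambda$ is a continuous bijection from the compact space $(Id(A),\tau_k)$ to a Hausdorff space, hence a homeomorphism. Thus the topologies $\tau_k$ all agree. Q.E.D.

An ideal is *semisimple* if it is an intersection of primitive ideals. Let $Prim(A)$ and $Prim^s(A)$ denote the spaces of primitive ideals and of proper semisimple prime ideals, with their hull-kernel topologies.

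**Definition of spectral synthesis** [7; 1.2] A Banach algebra $A$ has *spectral synthesis* if

(i) each point of $Prim^s(A)$ has a base of compact neighbourhoods;

(ii) whenever $P_\alpha\to P$ in $Prim(A)$ and $a\notin P$, we have $\liminf\Vert a+P_\alpha\Vert>0$;

(iii) all proper closed ideals of $A$ are semisimple.

**Remarks** (a) For a $^*$-semisimple Banach $^*$-algebra, let $Prim_*(A)$ be the space of kernels of topologically irreducible $^*$-representations. Spectral synthesis *in the usual sense* means that closed ideals are determined by their hulls in $Prim_*(A)$.

(b) Numbered references to [5] and [7] are to the arXiv versions.

## 2. Radical Banach algebras

In this section we construct a radical Banach algebra whose ideal space is $[0,1]$. The pattern is that of the C$^*$-algebras of Mortensen [12] and Rørdam [15], in which the values of a function at a dense sequence of points are fed back into the algebra one at a time. Here matrix units are replaced by a Rees matrix construction, and weights are introduced to keep the limit radical. The separation of an element into a head and a tail in Theorem 2.4 is in the spirit of Read's work on invariant subspaces [13].

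We begin with a quantitative form of radicality. For a countable family $\mathbf a=(a_i)$ in a Banach algebra $A$, put $\Vert\mathbf a\Vert=\sum_i\Vert a_i\Vert$. The product of families $(a_i)$ and $(b_j)$ is the family $(a_ib_j)$, indexed by pairs. Set
$$\Phi(\mathbf a)=\sum_{n\ge1}\Vert\mathbf a^n\Vert,\qquad F_A(r)=\sup\{\Phi(\mathbf a):\Vert\mathbf a\Vert\le r\}.$$
We say that $A$ is *tame* if $F_A(r)<\infty$ for all $r>0$. This is a uniform version of the tensor radicality of Shulman and Turovskii [16]; compare also [4]. If $A$ is tame and $\Vert a\Vert\le r$, then $1-a$ has an inverse in $A^\#$ of norm at most $1+F_A(r)$. In particular $A$ is radical.

A family $\mathbf b$ *refines* $\mathbf a$ if it is obtained by writing each member of $\mathbf a$ as an absolutely convergent series and listing all the terms. In that case $\Vert\mathbf a^n\Vert\le\Vert\mathbf b^n\Vert$ for every $n$.

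Let $I$ be a Banach algebra, and let $Y$ be a Banach space with a bilinear form $\langle\cdot,\cdot\rangle$ of norm at most $1$. The associated *Rees algebra* over $I$ is the Banach algebra $Y\hat\otimes I\hat\otimes Y$ with product
$$(\xi\otimes a\otimes\eta)(\xi'\otimes b\otimes\eta')=\langle\eta,\xi'\rangle\,\xi\otimes ab\otimes\eta'.$$

**Lemma 2.1** *(i) Closed subalgebras and quotients of tame algebras are tame.*

*(ii) If $I$ is tame then so is every Rees algebra over $I$, and so is $C\hat\otimes I$ for every Banach algebra $C$.*

*(iii) If $M$ is a closed ideal of $A$, and $M$ and $A/M$ are tame, then $A$ is tame.*

**Proof.** (i) This is clear for subalgebras. For quotients, lift a family to one of at most twice the norm.

(ii) A family of norm at most $r$ in the Rees algebra has a refinement $(\xi_j\otimes a_j\otimes\eta_j)$ with $\Vert\xi_j\Vert=\Vert\eta_j\Vert=1$ and $\sum\Vert a_j\Vert\le2r$. A product of members of the refinement has norm at most that of the corresponding product of the $a_j$. Hence $\Phi\le F_I(2r)$ on the original family. The argument for $C\hat\otimes I$ is the same.

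(iii) Given $r$, choose $n$ with $2^{-n}F_{A/M}(2r)\le1/4$. If $\Vert\mathbf a\Vert\le r$ then the image of $\mathbf a^n$ in $A/M$ has norm at most $1/4$. Hence $\mathbf a^n$ is refined by the union of a family $\mathbf m$ in $M$ and a family $\mathbf b$ in $A$, where $\Vert\mathbf b\Vert\le1/2$ and $\Vert\mathbf m\Vert\le r^n+1$.

Let $\mathbf w$ be the family of all words in $\mathbf b$, the empty word included, so that $\Vert\mathbf w\Vert\le2$. Each word in $\mathbf m$ and $\mathbf b$ is uniquely a member of $\mathbf w$ followed by a possibly empty product of members of $\mathbf m\mathbf w$. The family $\mathbf m\mathbf w$ lies in $M$, so
$$1+\Phi(\mathbf a^n)\le2\bigl(1+F_M(2r^n+2)\bigr).$$
Finally $\Phi(\mathbf a)\le(1+r+\dots+r^{n-1})(1+\Phi(\mathbf a^n))$. Q.E.D.

**Definition** A *filtered algebra* is a separable Banach algebra $D$, together with linear maps $\pi_t:D\to D$ $(0\le t\le1)$ and a dense subalgebra $H$, such that

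(a) $\Vert\pi_t\Vert\le2$, $\pi_0=0$, $\pi_1=\mathrm{id}$, $\pi_s\pi_t=\pi_{\min(s,t)}$, and $t\mapsto\pi_ta$ is continuous for each $a\in D$;

(b) the closed subspace $I_t(D)=\pi_tD$ is an ideal;

(c) $I_t(D)$ is the closed linear span of $\{ab:a,b\in I_t(D)\}$;

(d) $H$ is invariant under each $\pi_t$ and is locally nilpotent (each finite subset generates a nilpotent algebra).

By (a), $I_t(D)$ is the closure of $\bigcup_{s<t}I_s(D)$ when $t>0$, and equals $\bigcap_{s>t}I_s(D)$ when $t<1$.

Our first filtered algebra is obtained as follows. Let $U$ be the $\ell^1$-algebra on the matrix units $e_{rs}$, where $r,s\in\mathbf Q$ and $r<s$. Any family in $U$ has a refinement of the same norm consisting of multiples of matrix units. In a non-zero product of such multiples the row indices increase strictly, so the factors are distinct and their order is determined. Hence $\Vert\mathbf a^n\Vert\le\Vert\mathbf a\Vert^n/n!$, and $U$ is tame.

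Let $B$ be the algebra of absolutely summable $\mathbf Q\times\mathbf Q$ matrices over $U^\#$ whose scalar part is strictly upper triangular. If $m_{pq}$ denote the matrix units, then $B$ has the $\ell^1$-basis
$$m_{pq}\otimes1\quad(p<q),\qquad m_{pq}\otimes e_{rs}\quad(p,q\in\mathbf Q,\ r<s).$$
The elements of the second kind span a closed ideal, which is a Rees algebra over $U$, and the quotient is $U$. Thus $B$ is tame by Lemma 2.1. Restricting to finitely many indices shows in the same way that the linear span of the basis is locally nilpotent. Since $\mathbf Q$ is densely ordered, every basis element is a product of two basis elements.

Put $x=m_{01}\otimes1$ and $x_j=m_{10}\otimes e_{j,j+1}$ $(j\ge1)$. Let $\sigma$ be the functional on $B$ which takes the value $1$ on each basis element. Since $xx_1xx_2\cdots xx_m=m_{00}\otimes e_{1,m+1}$, we have
$$\sigma(xx_1xx_2\cdots xx_m)=1\qquad(m\ge1).\tag{1}$$
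Thus, although $B$ is tame, arbitrarily many copies of $x$ can be linked by elements of norm one without any loss of norm. Radical algebras with behaviour of this kind go back to Dixon [3].

Now let $C=\{f\in C[0,1]:f(1)=0\}$ and $D_0=C\hat\otimes B$. Define $\pi_t$ on the first factor by
$$(\pi_tf)(s)=f(\min(s,t))-f(t).$$
This projects $C$ onto the ideal of functions vanishing on $[t,1]$. Let $H_0$ be the algebraic tensor product of $C$ with the span of the basis of $B$. Then (a)–(d) hold, so $D_0$ is a tame filtered algebra.

The next lemma is the inductive step. It allows any element outside $I_t(D)$ to generate a prescribed product inside $I_t(D)$.

**Lemma 2.2** *Let $D$ be a tame filtered algebra, let $0<t<1$, and let $\psi$ be a functional of norm at most $1$ on $D$ which vanishes on $I=I_t(D)$. Then there is a tame filtered algebra $D'$ with the following properties.*

*(i) As a Banach space $D'=D\oplus_1N$. The summand $D$ is a subalgebra, the maps $\pi_s$ extend those of $D$ and leave $N$ invariant, and the locally nilpotent subalgebra of $D'$ contains that of $D$.*

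*(ii) For all $a,b\in I$ there are $u,v\in D'$ with $\Vert u\Vert\le\Vert a\Vert$, $\Vert v\Vert\le\Vert b\Vert$, and*
$$uzv=\psi(z)\,ab\qquad(z\in D).$$

**Proof.** Let $X=(D/I)^\#$, and write $\bar z$ for the image in $X$ of $z\in D$. Regard $\psi$ as a functional on $X$ with $\psi(1)=0$. Put $Y=\mathbf C\omega\oplus_1X$, with the form
$$\langle\lambda\omega+\eta,\ \mu\omega+\xi\rangle=\lambda\mu+\psi(\eta\xi)\qquad(\lambda,\mu\in\mathbf C,\ \xi,\eta\in X).$$
Let $M=Y\hat\otimes I\hat\otimes Y$ be the Rees algebra. Then $M=(\omega\otimes I\otimes\omega)\oplus_1N$, where $N$ is the $\ell^1$-sum of the other three blocks. Make $M$ into a contractive $D$-bimodule by setting, for $z\in D$, $a\in I$, $\xi\in X$ and $\eta\in Y$,
$$z(\omega\otimes a\otimes\eta)=\omega\otimes za\otimes\eta,\qquad z(\xi\otimes a\otimes\eta)=\bar z\xi\otimes a\otimes\eta,$$
$$(\eta\otimes a\otimes\omega)z=\eta\otimes az\otimes\omega,\qquad(\eta\otimes a\otimes\xi)z=\eta\otimes a\otimes\xi\bar z.$$
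For $m,m'\in M$ we have $z(mm')=(zm)m'$ and $(mm')z=m(m'z)$. We also have $(mz)m'=m(zm')$. Indeed, for elementary tensors, if the two inner factors are both $\omega$ this is associativity in $D$; if both lie in $X$ it is associativity in $X$; and in the mixed cases both sides vanish. Hence $D\oplus_1M$ is a Banach algebra.

An element $a\in I$ acts on $M$, on either side, just as $\omega\otimes a\otimes\omega$ does. It follows that $\{a-\omega\otimes a\otimes\omega:a\in I\}$ is a closed ideal of $D\oplus_1M$. Let $D'$ be the quotient. Then $D'=D\oplus_1N$ isometrically, $D$ is a subalgebra, and $M=I\oplus_1N$ is an ideal with $D'/M\cong D/I$. Thus $D'$ is tame by Lemma 2.1.

Extend $\pi_s$ by letting it act as $\mathrm{id}\otimes\pi_s\otimes\mathrm{id}$ on $M$. This leaves $N$ invariant, and (a) holds. If $s\ge t$ then $I_s(D')=I_s(D)\oplus N$, which is the preimage of an ideal of $D/I$. If $s<t$ then $I_s(D')$ is the closed span of the tensors $\xi\otimes a\otimes\eta$ with $a\in I_s(D)$ and $\xi,\eta\in Y$, and this is an ideal by the formulae above. Thus (b) holds. Condition (c) follows from (c) for $D$ and the identity
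$$\xi\otimes ab\otimes\eta=(\xi\otimes a\otimes\omega)(\omega\otimes b\otimes\eta).$$

For a subalgebra $K$ of $H$, put $Y_K=\mathbf C\omega+\mathbf C1+\bar K$ and
$$K'=K+Y_K\otimes(K\cap I)\otimes Y_K.$$
This is a subalgebra of $D'$ in which the second summand is an ideal. If $K$ is nilpotent then so are this ideal and the quotient by it, and hence so is $K'$. Therefore $H'$ is locally nilpotent. It is invariant under the maps $\pi_s$, and it is dense because $H\cap I=\pi_tH$ is dense in $I$. This gives (d).

For (ii), take $u=\omega\otimes a\otimes1$ and $v=1\otimes b\otimes\omega$. Q.E.D.

We now apply Lemma 2.2 repeatedly, obtaining tame filtered algebras
$$D_n=N_0\oplus_1N_1\oplus_1\dots\oplus_1N_n,\qquad N_0=D_0,$$
whose norm we write as $|\cdot|$. The data for each step are chosen as follows.

Once $D_j$ has been built, choose for each rational $t\in(0,1)$ a countable set $\Psi(j,t)$ of functionals on $D_j$, of norm at most $1$, whose common kernel is $I_t(D_j)$. We require $\Psi(0,t)$ to contain the functional
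$$\psi_t(f\otimes b)=f(t)\,\sigma(b).$$
Extend each $\psi\in\Psi(j,t)$ by zero on the later summands. The extension to $D_n$ has norm at most $1$ and vanishes on $I_t(D_n)$. By a diagonal enumeration, arrange that each triple $(j,t,\psi)$ with $\psi\in\Psi(j,t)$ is used in passing from $D_{n-1}$ to $D_n$ for infinitely many $n>j$.

Let $D$ be the completion of $\bigcup_nD_n$, that is, the $\ell^1$-sum of the spaces $N_n$. We have no reason to expect $D$ to be radical, so we pass to a weighted subalgebra. Choose $1=w_0\le w_1\le w_2\le\cdots$ with
$$w_{n+1}>n\bigl(1+F_{D_n}(n)\bigr)\qquad(n\ge1),$$
and define
$$E=\Bigl\{z=\sum_nz_n:\ z_n\in N_n,\ \ \Vert z\Vert:=\sum_nw_n|z_n|<\infty\Bigr\}.$$
Note that
$$|z|\le\Vert z\Vert\le w_n|z|\qquad(z\in D_n).\tag{2}$$

**Proposition 2.3** *$E$ is a radical Banach algebra, and is filtered.*

**Proof.** If $y\in N_j$, $z\in N_n$ and $j\le n$, then $yz$ and $zy$ lie in $D_n$. By (2) their norms in $E$ are at most $w_n|y||z|\le\Vert y\Vert\Vert z\Vert$. Hence $E$ is a Banach algebra. The maps $\pi_t$ act on each summand separately, and $\bigcup_nD_n$ is dense in $E$, so conditions (a)–(d) pass to $E$.

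For $0<\lambda\le1$, the same argument shows that
$$\Vert z\Vert_\lambda=\sum_n\max(1,\lambda w_n)|z_n|$$
is an algebra norm on $E$. It is equivalent to $\Vert\cdot\Vert$, and $\Vert z\Vert_\lambda\to|z|$ as $\lambda\to0$, by dominated convergence. Thus the spectral radius of $z$ in $E$ is at most $|z|$. Applying this to the powers of $z$, we see that it is at most the spectral radius of $z$ in $D$.

Now let $\Vert z\Vert\le1$ and $n\ge1$. Write $z=z'+z''$, with $z'\in D_n$, $|z'|\le1$ and $|z''|\le1/w_{n+1}$. If $|\mu|\le n$ then $1-\mu z'$ has an inverse of norm at most $1+F_{D_n}(n)$. By the choice of $w_{n+1}$, the element $1-\mu z$ is therefore invertible in $D^\#$. Hence the spectral radius of $z$ in $D$ is at most $1/n$. As $n$ was arbitrary, $z$ is quasinilpotent. Q.E.D.

Write $E_t=I_t(E)$. These ideals increase strictly with $t$, since they do so already in $D_0$. By (c) and (2),
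$$E_t\ \text{ is the closed span of }\ \{ab:a,b\in I_t(D_l),\ l\ge0\}.\tag{3}$$

**Theorem 2.4** *$E$ is a separable radical Banach algebra with a dense locally nilpotent subalgebra. Its closed ideals are precisely the ideals $E_t$ $(0\le t\le1)$. The function $\ell$ defined by $\ker\rho=E_{\ell(\rho)}$ is continuous on each $S_k(E)$, and $t\mapsto E_t$ is a homeomorphism of $[0,1]$ onto $(Id(E),\tau_\infty)$. Thus $\tau_\infty$ is Hausdorff on $Id(E)$, but $E$ does not have spectral synthesis.*

**Proof.** The first statement is Proposition 2.3. Next we show that if $t\in(0,1)$ is rational and $y=\sum_iy_i\in E\setminus E_t$, then the closed ideal generated by $y$ contains $E_t$.

Some partial sum $y_0+\dots+y_j$ lies outside $I_t(D_j)$. Hence there exists $\psi\in\Psi(j,t)$ with $c:=\psi(y_0+\dots+y_j)\ne0$. Let $a,b\in I_t(D_l)$, and let $n>\max(j,l)$ be a step at which $(j,t,\psi)$ is used. Lemma 2.2 gives $u,v\in D_n$ with $|u|\le|a|$, $|v|\le|b|$ and
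$$u(y_0+\dots+y_{n-1})v=c\,ab.$$
For $i\ge n$ the element $uy_iv$ lies in $D_i$. Hence, by (2),
$$\Vert uyv-c\,ab\Vert\le|a||b|\sum_{i\ge n}w_i|y_i|.$$
Since $n$ can be taken arbitrarily large, $ab$ belongs to the closed ideal generated by $y$. The claim now follows from (3).

Let $J$ be a non-zero closed ideal, and let $s$ be the least number with $J\subseteq E_s$; this exists by (a). For every rational $t\in(0,s)$ we have $J\not\subseteq E_t$, and so $E_t\subseteq J$. Hence $J=E_s$.

Now fix $k$. The set $\{\rho\in S_k(E):\ell(\rho)<s\}$ consists of the seminorms which do not vanish identically on $E_s$, so it is open. Suppose on the other hand that $\rho_0\in S_k(E)$ and $\ell(\rho_0)>s\ge0$. Choose a rational $t$ with $s<t<\ell(\rho_0)$. Choose $f\in C$ vanishing on $[\ell(\rho_0),1]$, with $f(t)=\Vert f\Vert_\infty=1$. Put
$$g=f\otimes x,\qquad g_j=f\otimes x_j.$$
Then $\rho_0(g)=0$ and $\Vert g_j\Vert=1$. We show that $\ell(\rho)\ge t$ for every $\rho$ in the neighbourhood $\{\rho\in S_k(E):\rho(g)<1/k\}$ of $\rho_0$.

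Let $h_m=gg_1gg_2\cdots gg_m\in D_0$. By (1), $\psi_t(h_m)=1$ for all $m$. Given $a,b\in I_t(D_l)$, consider a step $n>l$ at which $(0,t,\psi_t)$ is used. Lemma 2.2 gives $u,v\in D_n$, independent of $m$, with $ab=uh_mv$. Therefore
$$\rho(ab)\le\rho(u)\rho(v)\bigl(k\rho(g)\bigr)^m\longrightarrow0\qquad(m\to\infty).$$
By (3), $\rho$ vanishes on $E_t$, as required.

Thus $\ell$ is continuous, and Lemma 1.1 shows that $t\mapsto E_t$ is a homeomorphism. Finally $E$ has no primitive ideals, so condition (iii) of spectral synthesis fails for every proper closed ideal. Q.E.D.

**Corollary 2.5** *There are a radical Banach algebra and a C$^*$-algebra whose ideal spaces are isomorphic, by a map which preserves inclusion and is a homeomorphism both for $\tau_\infty$ and for $\tau_r$.*

**Proof.** There is a C$^*$-algebra $A$ whose ideal lattice is order isomorphic to $[0,1]$, see [12], [15]. On $Id(A)$ the topology $\tau_\infty$ is Hausdorff [2], so it equals $\tau_r$. The order isomorphism $[0,1]\to Id(A)$ therefore preserves limits of monotone sequences. Hence it is continuous, and so is a homeomorphism. Now compare with Theorem 2.4. Q.E.D.

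## 3. Banach $^*$-algebras

In this section we turn to the algebras considered in [5]. Let $A$ be a $^*$-semisimple Banach $^*$-algebra with C$^*$-envelope $C^*(A)$. It is *hermitian* if self-adjoint elements have real spectrum. It is *$^*$-regular* if the natural map $Prim(C^*(A))\to Prim_*(A)$ is a homeomorphism. It is *locally regular* [1] if the self-adjoint elements which generate completely regular closed subalgebras are dense among all self-adjoint elements.

A radical algebra has no non-zero $^*$-representations. We show, however, that $E$ occurs in a quotient of a very well-behaved $^*$-algebra of compact operators. For a Banach algebra $R$, let $\widetilde R$ be $R$ with the multiplication reversed and the scalars conjugated. It has the same closed ideals and the same seminorms as $R$. We give $R\oplus\widetilde R$ the maximum norm.

**Proposition 3.1** *Let $R$ be a separable Banach algebra with a dense locally nilpotent subalgebra. Then there is a $^*$-algebra $A$ of compact operators on $\ell^2$ which is a separable Banach $^*$-algebra, under a norm dominating the operator norm, and which has the following properties. It contains the algebra $\mathcal F$ of finite matrices, the closure $J$ of $\mathcal F$ in $A$ is an ideal, and $A/J$ is isometrically isomorphic to $R\oplus\widetilde R$.*

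**Proof.** Choose finite-dimensional nilpotent subalgebras $K_1\subseteq K_2\subseteq\cdots$ whose union $K$ is dense in $R$. Let $Z_n$ be the normed space $K_n^\#$. For $a\in K_n$, let $L_n(a)$ be left multiplication by $a$ on $Z_n$; its norm is $\Vert a\Vert$. Since $K_n$ is nilpotent, $Z_n$ has a basis $(z_i)$ such that
$$L_n(a)z_j=\sum_{i>j}c_{ij}(a)z_i\qquad(a\in K_n).$$
For $\delta>0$, give $Z_n$ the inner product in which the vectors $\delta^{-i}z_i$ are orthonormal. In this orthonormal basis $L_n(a)$ has entries $\delta^{i-j}c_{ij}(a)$, while
$$L_n(a)^*z_i=\sum_{j<i}\delta^{2(i-j)}\,\overline{c_{ij}(a)}\,z_j.$$
We may therefore choose $\delta$, depending on $n$, so that for all $a\in K_n$
$$\Vert L_n(a)\Vert_{\rm Hilbert}\le\Vert a\Vert/n,\qquad\Vert L_n(a)^*\Vert_{B(Z_n)}\le\Vert a\Vert/n.\tag{4}$$
Here $B(Z_n)$ refers to the original norm on $Z_n$.

Let $\mathcal H$ be the Hilbert direct sum of these inner product spaces, identified with $\ell^2$ through the chosen orthonormal bases. Let $Z$ be the $\ell^2$-sum of the normed spaces $Z_n$. For $a\in K$ put $L(a)=\bigoplus_nL_n(a)$, where $L_n(a)=0$ for the finitely many $n$ with $a\notin K_n$. Modulo $\mathcal F$, the map $L$ is an algebra homomorphism, and by (4) each $L(a)$ is compact on $\mathcal H$.

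Let $A_0$ be the $^*$-algebra generated by $\mathcal F$ and $L(K)$. Each of its elements is a block diagonal operator plus a finite matrix, and $\mathcal F$ is an ideal of $A_0$. Give $A_0$ the algebra norm
$$\Vert T\Vert=\max\bigl\{\Vert T\Vert_{B(\mathcal H)},\ \Vert T\Vert_{B(Z)},\ \Vert T^*\Vert_{B(Z)}\bigr\},$$
and let $A$ be the completion. A bounded operator on $\mathcal H$ or on $Z$ is determined by its matrix entries, which depend continuously on it. Hence the natural map from $A$ to the compact operators on $\mathcal H$ is injective.

For a block diagonal element $T=\bigoplus_nT_n$ of $A_0$ we have $\Vert T+J\Vert=\limsup_n\Vert T_n\Vert$. Hence (4) shows that, for $a,b\in K$, the products $L(a)L(b)^*$ and $L(b)^*L(a)$ lie in $J$, and that
$$\Vert L(a)+L(b)^*+J\Vert=\max\{\Vert a\Vert,\Vert b\Vert\}.$$
Thus $(a,b)\mapsto L(a)+L(b)^*+J$ is an isometric homomorphism of $K\oplus\widetilde K$ onto a dense subalgebra of $A/J$. It extends to the required isomorphism. Q.E.D.

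**Theorem 3.2** *There is a separable, hermitian, locally regular, $^*$-regular, $^*$-semisimple Banach $^*$-algebra $A$ such that*

*(i) $C^*(A)$ is the algebra of compact operators on $\ell^2$;*

*(ii) $(Id(A),\tau_\infty)$ is homeomorphic to the disjoint union of a point and the square $[0,1]^2$, and in particular is Hausdorff;*

*(iii) $A$ does not have spectral synthesis, in either sense.*

**Proof.** Apply Proposition 3.1 with $R=E$. The identity representation of $A$ is faithful, so $A$ is $^*$-semisimple. Let $p\in\mathcal F$ be the projection onto the first basis vector $e_1$. A non-zero $T\in A$ has a non-zero matrix entry, so $p\in\mathcal FT\mathcal F$. Hence every non-zero closed ideal of $A$ contains $p$, and therefore contains $J$.

First we identify spectra. Let $T\in A$ and $\lambda\ne0$, and suppose that $\lambda-T$ has no left inverse in $A^\#$. Let $W$ be the quotient of $A^\#$ by a maximal left ideal containing $\lambda-T$. Then $W$ is a simple module on which $T$ has the eigenvalue $\lambda$. Since $A/J$ is radical, $J$ does not annihilate $W$. The annihilator of $W$ is a closed ideal, so there exists $w\in W$ with $w=pw\ne0$.

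The module map $Ap\to W$ given by $S\mapsto Sw$ is onto, because $W$ is simple. It is injective, because $p\in\mathcal FS$ whenever $0\ne S\in Ap$. On the other hand $S\mapsto Se_1$ is an injective module map from $Ap$ into $\ell^2$. Hence $\lambda$ is an eigenvalue of $T$ on $\ell^2$. If $\lambda-T$ has no right inverse, the same argument shows that $\bar\lambda$ is an eigenvalue of $T^*$. Thus the non-zero spectrum of $T$ in $A$ is the same as its non-zero spectrum as a compact operator.

It follows that $A$ is hermitian. For any $^*$-representation $\theta$, the number $\Vert\theta(T)\Vert^2$ is at most the spectral radius of $T^*T$ in $A$, which is $\Vert T\Vert_{B(\ell^2)}^2$. This proves (i). In particular $Prim(C^*(A))$ is a single point, $Prim_*(A)=\{\{0\}\}$, and $A$ is $^*$-regular.

If $T$ is self-adjoint then the closed subalgebra which it generates is semisimple, since its elements are normal operators. The characters of this subalgebra correspond to the non-zero eigenvalues of $T$, and the subalgebra contains the associated Riesz idempotents. Hence it is completely regular, and so $A$ is locally regular.

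Next let $I$ be a closed ideal of $E\oplus\widetilde E$. The closure of its projection to $E$ is $E_s$ for some $s$. By (c), the products in $(E\oplus0)I\subseteq I$ span a dense subspace of $E_s\oplus0$. Treating the other summand in the same way, we obtain $I=E_s\oplus\widetilde E_t$ for some $t$. Thus the closed ideals of $A$ are $\{0\}$ and the preimages $J_{s,t}$ of the ideals $E_s\oplus\widetilde E_t$.

If $\rho\in S_k(A)$ then either $\rho(p)\ge1$, in which case $\ker\rho=\{0\}$, or $\rho(p)=0$, in which case $\ker\rho\supseteq J$. These alternatives divide $S_k(A)$ into two clopen sets. On the second set $\rho$ induces seminorms in $S_k(E)$ and $S_k(\widetilde E)$, which depend continuously on $\rho$. By Theorem 2.4, the pair $(s,t)$ with $\ker\rho=J_{s,t}$ also depends continuously on $\rho$. Lemma 1.1 now gives (ii).

Finally, $A/J$ is radical, so the proper closed ideal $J$ is not semisimple. Moreover every $J_{s,t}$ has empty hull in $Prim_*(A)$. This proves (iii). Q.E.D.

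**Remarks** (a) There are unital examples too. An ideal of $A^\#$ which is not contained in $A$ contains $\mathcal F$, and contains an element which is invertible modulo $J$. If it is closed it is therefore the whole algebra. Thus $Id(A^\#)$ is $Id(A)$ with one more point, and this point is isolated because $\rho(1)\ge1$ for every non-zero $\rho$. Hence $\tau_\infty$ is Hausdorff on $Id(A^\#)$, while $J$ is still not semisimple. The same applies to $E^\#$.

(b) Theorem 2.3 of [5], and with it the last assertion of Theorem 2.4 there, states that Hausdorffness of $\tau_\infty$ implies spectral synthesis when $Prim(C^*(A))$ is Hausdorff. Theorem 3.2 shows that this is not correct as it stands. Given a proper closed prime ideal $P$, the proof in [5] produces $Q\in Prim_*(A)$ with $Q\subseteq P$, and then treats $P$ and $Q$ as equal. In our example $Q=\{0\}$, while $P$ may be $J_{1,t}$ for any $t<1$.

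The step is justified if $A$ is also $^*$-regular and has the Wiener property, meaning that each proper closed ideal lies in a member of $Prim_*(A)$. For then $Q\subseteq P\subseteq Q'$ for some $Q'\in Prim_*(A)$, and Hausdorffness of $Prim_*(A)$ forces $Q=Q'$. The $L^1$-algebras of [FC]$^-$-groups have both properties, see [5] and [11], so Corollary 2.5 of [5] is unaffected.

## 4. Algebras with finite-dimensional representations

In this section we show that the other implication also fails. The idea is that a nilpotent matrix can be almost self-adjoint and of norm one, although it is similar to matrices of arbitrarily small norm. Norm limits of nilpotent operators were studied by Hedlund [9], and triangular examples of the kind used here are familiar from the work of Kahan [10].

Let $V_n$ be the $n\times n$ matrix with $(i,j)$-entry $1/(i-j)$ for $i>j$, and with all other entries zero. Hilbert's inequality [8; Theorem 294] says that $\Vert V_n-V_n^*\Vert\le\pi$. Testing on a constant vector gives
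$$\Vert V_n\Vert\ge\sum_{m=1}^{n-1}\frac{n-m}{mn}\longrightarrow\infty.$$
Normalizing, we obtain strictly triangular matrices $T_n$ with $\Vert T_n\Vert=1$ and $\Vert T_n-T_n^*\Vert\to0$. Pass to a subsequence, and renumber, so that $\lim_n\Vert q(T_n)\Vert$ exists for every polynomial $q$. Let $\mathcal M_n$ denote the full matrix algebra to which $T_n$ belongs.

**Theorem 4.1** *There is a separable, unital Banach algebra $A$ which has spectral synthesis, and whose irreducible representations are all finite-dimensional, such that $\tau_\infty$ is not Hausdorff on $Id(A)$.*

**Proof.** In the C$^*$-algebra $\prod\mathcal M_n/\bigoplus\mathcal M_n$, the class of $(T_n)$ is self-adjoint and has norm one. Let $X\subseteq[-1,1]$ be its spectrum. Then $X\ne\{0\}$, and
$$\lim_n\Vert q(T_n)\Vert=\Vert q\Vert_{C(X)}$$
for every polynomial $q$. Since $T_n$ is nilpotent, $|q(0)|\le\Vert q\Vert_{C(X)}$ for all $q$. Hence $0\in X$, by the Weierstrass theorem.

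Choose invertible diagonal matrices $W_n$ with $\Vert W_nT_nW_n^{-1}\Vert\le1/n$, and define algebra norms on $\mathcal M_n$ by
$$\rho_n(m)=\Vert W_nmW_n^{-1}\Vert,\qquad\Vert m\Vert_n=\max\{\Vert m\Vert,\rho_n(m)\}.$$
Let $J$ be the $c_0$-sum of the algebras $(\mathcal M_n,\Vert\cdot\Vert_n)$. Let $A$ be the closed subalgebra of their $\ell^\infty$-sum generated by $J$, the identity, and $(T_n)$.

For each polynomial $q$ we have $\rho_n(q(T_n))\to|q(0)|$, and therefore $\Vert q(T_n)\Vert_n\to\Vert q\Vert_{C(X)}$. It follows that $A/J$ is isometrically isomorphic to $C(X)$. Writing $\hat a$ for the image of $a=(a_n)\in A$, we obtain by density
$$\Vert a_n\Vert_n\to\Vert\hat a\Vert_\infty,\qquad\rho_n(a_n)\to|\hat a(0)|\qquad(a\in A).\tag{5}$$
Set $P_n=\{a:a_n=0\}$ and $Q_\xi=\{a:\hat a(\xi)=0\}$ for $\xi\in X$. These are maximal ideals of finite codimension.

Let $P$ be a proper closed prime ideal. If $\mathcal M_n\not\subseteq P$ for some $n$ then $P=P_n$, because $\mathcal M_nP_n=\{0\}$. Otherwise $P\supseteq J$, and then $P=Q_\xi$ for some $\xi$. Thus $Prim(A)=Prim^s(A)$ consists of the ideals $P_n$ and $Q_\xi$, and all irreducible representations are finite-dimensional.

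Now let $I$ be any closed ideal, and put $\Delta=\{n:\mathcal M_n\subseteq I\}$. As $\mathcal M_n$ is simple, $I\subseteq P_n$ for $n\notin\Delta$. If $I\subseteq J$ then $I$ is the $c_0$-sum of the $\mathcal M_n$ with $n\in\Delta$, so
$$I=\bigcap_{n\notin\Delta}P_n\cap\bigcap_{\xi\in X}Q_\xi.$$
If $I\not\subseteq J$ then (5) shows that $\Delta$ is cofinite. In this case $I+J=I\oplus\bigoplus_{n\notin\Delta}\mathcal M_n$ is closed, so it equals $\bigcap_{\xi\in X_0}Q_\xi$ for a proper closed subset $X_0$ of $X$. Hence
$$I=\bigcap_{n\notin\Delta}P_n\cap\bigcap_{\xi\in X_0}Q_\xi.$$
This proves condition (iii) of spectral synthesis.

The same description gives the open subsets of $Prim(A)$. They are the arbitrary subsets of $\{P_n:n\in\mathbf N\}$, and the unions of a cofinite such subset with $\{Q_\xi:\xi\in O\}$, where $O$ is non-empty and open in $X$. Thus each $P_n$ is isolated, and $Q_\xi$ has a neighbourhood base of sets
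$$\{P_n:n\ge m\}\cup\{Q_\eta:\eta\in N\},$$
where $N$ is a compact neighbourhood of $\xi$. These sets are compact, since an open set which contains some $Q_\eta$ contains all but finitely many $P_n$. This proves condition (i).

Condition (ii) is trivial at an isolated point. Suppose that $a\notin Q_\xi$. Then $\Vert a+Q_\eta\Vert=|\hat a(\eta)|$ is continuous in $\eta$, and by (5)
$$\Vert a+P_n\Vert=\Vert a_n\Vert_n\to\Vert\hat a\Vert_\infty\ge|\hat a(\xi)|>0.$$
Hence the quotient norms of $a$ are bounded away from zero on a neighbourhood of $Q_\xi$. Thus $A$ has spectral synthesis.

Finally, the seminorms $a\mapsto\Vert a_n\Vert_n$ and $a\mapsto\rho_n(a_n)$ both belong to $S_1(A)$, and both have kernel $P_n$. By (5) they converge to seminorms with kernels $J$ and $Q_0$ respectively. So $(P_n)$ converges to both $J$ and $Q_0$ in $\tau_1$, and hence in $\tau_\infty$. Since $X\ne\{0\}$, these two ideals are distinct. Q.E.D.

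The dimensions of the irreducible representations of this algebra are unbounded, and they have to be, in view of Somerset's theorem for separable unital PI-Banach algebras [17]. Since every primitive ideal of $A$ is maximal, the example also shows that the strong form of spectral synthesis in [17], which makes $\tau_\infty$ a $T_1$-topology, is not enough to make it Hausdorff.

We close with three matters which the examples do not decide. The first is the equivalence for general group algebras $L^1(G)$. The second is whether spectral synthesis implies Hausdorffness for $^*$-semisimple Banach $^*$-algebras which are not both hermitian and locally regular. The third is whether the interval in Theorem 2.4 can be replaced by two points, that is, whether $\tau_\infty$ can be Hausdorff for a topologically simple radical Banach algebra.
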